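\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\RRnm{\mathbb{R}^{n\times m}}
\def\ba{\mathbf{a}}
\def\ga{\nabla_{\ba}}
\def\QQ{\mathcal{Q}}
\def\II{\mathrm{I}}
\def\LL{\mathrm{L}}
\def\WW{\mathrm{W}}
\def\Wap{\mathrm{W}^{\ba,p}}
\def\BV{\mathrm{BV}^{\ba}}
\def\Cc{C_c^{\infty}}
\def\Leb{\mathcal{L}^N}
\def\BB{\mathbb{B}}
\def\dd{\,\mathrm{d}}
\def\wk{\rightharpoonup}
\def\wks{\overset{\ast}{\rightharpoonup}}
\def\apc{\to_{\ba\text{-}p}}
\def\eps{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Relaxation in spaces of mixed smoothness\\ without coercivity or continuity}
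\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $\ba\in\mathbb{N}^N$ let $\ga u$ be the matrix of the derivatives $\partial^\alpha u$ with $\sum_j\alpha_j/a_j=1$. We show that, under Dirichlet boundary conditions, the relaxation of
$$\Wap(\Omega;\RR^n)\ni u\mapsto\int_\Omega F(\ga u)\dd x$$
is given by the $\ba$-quasiconvex envelope of $F$ for every Borel integrand of $p$-growth, every bounded open set $\Omega$, and every $1\leq p\leq\infty$. This removes the assumptions of coercivity, continuity, sign, and boundary regularity from a theorem of Prosinski. We also identify the relaxation when $\ga u$ is a measure, and for all Borel integrands with values in $[0,\infty]$. We prove that $\ba$-quasiconvex functions are locally Lipschitz up to a power of the logarithm, and we determine exactly for which $\ba$ such a loss occurs. The same tools prove the conjecture of Kazaniecki, Stolyarov, and Wojciechowski on anisotropic Ornstein non-inequalities.
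\end{abstract}

\section{Introduction}
When a functional $u\mapsto\int_\Omega F(\nabla u)\dd x$ is not weakly lower semicontinuous, the Direct Method is applied to its lower semicontinuous envelope. Under a growth condition this envelope is obtained by replacing $F$ with its quasiconvex envelope (see \cite{Morrey}, \cite{Meyers}, \cite{Dac82}, \cite{AF}, \cite{Marcellini}, and the book \cite{Dac}). Related results are known for linear growth (\cite{AD}, \cite{FM93}), for $\mathcal{A}$-free fields (\cite{FM99}, \cite{ADR}), and for parabolic constraints (\cite{SX}). One fact enters the classical theory at an early stage: quasiconvex functions are rank-one convex, and hence locally Lipschitz.

In \cite{P} Prosinski developed the theory for energies whose highest derivatives have different orders in different directions. Fix $\ba=(a_1,\ldots,a_N)\in\mathbb{N}^N$, write $|\beta|_\ba:=\sum_j\beta_j/a_j$ for a multi-index $\beta$, and let $A:=\{\alpha\colon|\alpha|_\ba=1\}$ and $m:=\#A$. For $u\colon\RR^N\supset\Omega\to\RR^n$ set $\ga u:=(\partial^\alpha u)_{\alpha\in A}$, which takes values in $\RRnm$, and
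$$\II_F(u):=\int_\Omega F(\ga u)\dd x.$$
With $Q:=(-1,1)^N$, the $\ba$-quasiconvex envelope of $F$ is
$$\QQ F(X):=\inf_{\phi\in\Cc(Q;\RR^n)}\fint_Q F(X+\ga\phi)\dd x,$$
and $F$ is $\ba$-quasiconvex if $\QQ F=F$. The relaxation theorem of that paper, \cite[Theorem 6.2]{P}, states that
\begin{equation}\label{eqIntro}
\inf\Big\{\liminf_{j\to\infty}\II_F(u_j)\colon u_j\wk u\text{ in }\Wap(\Omega)\Big\}=\II_{\QQ F}(u).
\end{equation}
It assumes that $1<p<\infty$, that $\Omega$ is a Lipschitz domain satisfying the weak $\ba$-horn condition, and that $F$ is continuous, non-negative, $\LL^p$ coercive, and of $p$-growth. In addition, $F$ has to satisfy either a weighted Lipschitz estimate or the pointwise bound $F(X)\geq c|X|^p-C$. This last hypothesis makes up for the lack of rank-one convexity. It is removed in \cite{P} only when the orders $|\alpha|$, $\alpha\in A$, all have the same parity, in which case a substitute for rank-one convexity is provided by \cite{KSW}.

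Our main result, Theorem \ref{thmMain}, is that the growth bound alone suffices. Formula \eqref{eqIntro} holds for every $\ba$, every $1\leq p\leq\infty$, every bounded open $\Omega$, and every Borel integrand of $p$-growth that is bounded from below. If the boundary values of $u_j$ are fixed, the bound from below is not needed either. In particular, the lower semicontinuity theorem \cite[Theorem 5.9]{P} extends to the same generality, and minimisers exist for signed coercive $\ba$-quasiconvex integrands (Corollary \ref{corExistence}).

For $p=1$, a case left open in \cite{P}, the natural space consists of the maps for which $\mu=\ga u$ is a measure. In Theorem \ref{thmBV} we show that, for Borel integrands with $0\leq F\leq L(1+|\cdot|)$, the envelope on this space is
$$\int_\Omega\QQ F\Big(\frac{\mathrm{d}\mu}{\mathrm{d}\Leb}\Big)\dd x+\int_\Omega(\QQ F)^\infty\Big(\frac{\mathrm{d}\mu^s}{\mathrm{d}|\mu^s|}\Big)\dd|\mu^s|.$$
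The second relaxation result of Prosinski, \cite[Theorem 6.13]{P}, treats extended real-valued integrands that are continuous and bounded below by $c|X|^p-C$ (see also \cite{Kr15}, \cite{P18}). In Theorem \ref{thmExtended} we identify the envelope, for the same notion of convergence, for every Borel $F\colon\RRnm\to[0,\infty]$. In these two theorems `envelope' means the largest sequentially lower semicontinuous minorant. Remark \ref{remOneStep} shows that, without coercivity, a single passage to the limit as in \eqref{eqIntro} need not produce it.

One might expect the reason behind these results to be that $\ba$-quasiconvex functions are locally Lipschitz after all. This is false. They always have the local modulus of continuity $t(\log\frac1t)^{C}$ (Theorem \ref{thmModulus}), but already for $\ba=(2,4)$ there is one whose modulus is at least $t(\log\frac1t)^c$ with $c>0$. Theorem \ref{thmLipschitz} characterises the vectors $\ba$ for which this happens. In spite of this, positively one-homogeneous $\ba$-quasiconvex functions have linear minorants (Theorem \ref{thmHomogeneous}), as Kirchheim and Kristensen \cite{KK} proved in the classical case. This gives the anisotropic version of Ornstein's non-inequality \cite{Ornstein} stated as Conjecture 1 in \cite{KSW}. To our knowledge it was known only for equal parities (\cite{KSW}) and for particular families of operators (see \cite{KW}).

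The proof of the main result is elementary and uses only Section \ref{secSpaces} and Subsections \ref{ssContinuity}, \ref{ssLSC}, and \ref{ssRelax}. Singular integrals are used for the measure case and for the failure of Lipschitz continuity, and results from \cite{P} only in Subsection \ref{ssExtended}. As in \cite{P}, all integrands are autonomous. We do not determine the optimal power of the logarithm.

\section{Spaces of mixed smoothness}\label{secSpaces}
We fix the notation and prove two lemmas. Both are interior statements, which is why no condition on $\partial\Omega$ will be needed.

\subsection{Preliminaries}
Throughout, $\Omega\subset\RR^N$ is non-empty, bounded, and open. The space $\Wap(\Omega)$ consists of the maps $u$ with $\partial^\beta u\in\LL^p(\Omega;\RR^n)$ for $|\beta|_\ba\leq1$. The derivatives with $|\beta|_\ba<1$ are called lower derivatives. For $p<\infty$ we denote by $\Wap_0$ the closure of $\Cc$, and we set $\WW^{\ba,\infty}_0:=\WW^{\ba,\infty}\cap\WW^{\ba,1}_0$. The Dirichlet classes are $\Wap_g:=g+\Wap_0$ with $g\in\Wap(\Omega)$. For $p=\infty$ weak convergence means weak* convergence. We put
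$$a_*:=\max_ja_j,\qquad d:=\sum_j a_j^{-1},\qquad\kappa:=\min\{1-|\beta|_\ba\colon|\beta|_\ba<1\},$$
so that $0<\kappa\leq1/a_*\leq d$. The letters $C,c$ denote positive constants that may change from line to line.

The columns of $X\in\RRnm$ are written $X_\alpha\in\RR^n$, $\alpha\in A$, and $b\otimes e_\alpha$ is the matrix whose only non-zero column is $b$, in position $\alpha$. The polynomial $P_X(x):=\sum_{\alpha\in A}X_\alpha x^\alpha/\alpha!$ satisfies $\ga P_X=X$.

Let $r\odot x:=(r^{1/a_1}x_1,\ldots,r^{1/a_N}x_N)$. A box of radius $r$ is a set $B=Q_r(x_0):=x_0+r\odot Q$, and $sB:=Q_{sr}(x_0)$. We write $Q_r:=Q_r(0)$. For $\phi\in\Cc(Q)$ we set
$$\phi^B(x):=r\,\phi(r^{-1}\odot(x-x_0)).$$
Then $\ga\phi^B$ has the same distribution on $B$ as $\ga\phi$ has on $Q$, while the lower derivatives acquire the factors $r^{1-|\beta|_\ba}$.

\subsection{Lower derivatives}
Fix $\rho^1\in\Cc(-1,1)$ with integral $1$ and with vanishing moments of orders $1,\ldots,a_*$. Let $\rho(x):=\prod_j\rho^1(x_j)$, and write $\psi_t(x):=t^{-d}\psi(t^{-1}\odot x)$ for any kernel $\psi$. The following comes from a standard integral representation (see \cite{BIN}).

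\begin{lemma}\label{lemLower}
Let $U$ be open, $1\leq p\leq\infty$, $0<\delta\leq1$, and $u\in\Wap(U+Q_\delta)$. If $|\beta|_\ba<1$ then
$$\|\partial^\beta(u-\rho_\delta*u)\|_{\LL^p(U)}\leq C\delta^\kappa\|\ga u\|_{\LL^p(U+Q_\delta)}.$$
In particular, if $w_j\wk0$ in $\Wap(\Omega)$ then the lower derivatives of $w_j$ tend to $0$ in $\LL^p_{\mathrm{loc}}(\Omega)$.
\end{lemma}
\begin{proof}
The moment conditions give $a_j^{-1}\partial_j(x_j\rho)=\partial_j^{a_j}\psi^j$ with $\psi^j\in\Cc(Q)$. Hence $-\partial_t\rho_t=\sum_j\partial_j^{a_j}(\psi^j_t)$, and
$$\partial^\beta(u-\rho_\delta*u)=\sum_j\int_0^\delta t^{-|\beta|_\ba}(\partial^\beta\psi^j)_t*\partial_j^{a_j}u\dd t.$$
Young's inequality gives the estimate. For the last claim note that $\partial^\beta\rho_\delta*w_j\to0$ locally uniformly for each fixed $\delta$.
\end{proof}

\subsection{Polynomial approximation}
Next we give a version of \cite[Proposition 2.15]{P} for all $p$ and all $\Omega$.

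\begin{lemma}\label{lemApprox}
Let $u\in\Wap(\Omega)$. There are maps $u_k$ and finite families $\mathcal{B}_k$ of disjoint boxes in $\Omega$, of radii at most $1/k$, such that $u_k-u$ has compact support in $\Omega$, $\ga u_k$ is constant on each box of $\mathcal{B}_k$, and $|\Omega\setminus\bigcup\mathcal{B}_k|\to0$. If $p<\infty$ then $u_k\to u$ in $\Wap$. If $p=\infty$ then $u_k$ is bounded in $\WW^{\ba,\infty}$ and $u_k\to u$ in $\WW^{\ba,1}$. If $u$ is smooth then so is $u_k$.
\end{lemma}
\begin{proof}
Take an open $\Omega'\Subset\Omega$ of nearly full measure and $\zeta\in\Cc(\Omega;[0,1])$ equal to $1$ near $\overline{\Omega'}$. The map $v:=u+\zeta(\rho_\delta*u-u)$ is smooth near $\overline{\Omega'}$. As $\delta\to0$ it tends to $u$ in $\Wap$, or in $\WW^{\ba,1}$ if $p=\infty$. In the latter case Lemma \ref{lemLower} gives $\|v\|_{\WW^{\ba,\infty}}\leq C\|u\|_{\WW^{\ba,\infty}}$ for small $\delta$, with $C$ independent of $\zeta$. Fix a small $\delta$.

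Fix $\chi\in\Cc(Q)$ equal to $1$ on a concentric box of nearly full measure. Let $B_i=Q_r(x_i)$ be the boxes of a grid that lie in $\Omega'$. Let $T_i$ be the sum of the terms with $|\beta|_\ba\leq1$ in the Taylor series of $v$ at $x_i$, and put $g_i(y):=r^{-1}(T_i-v)(x_i+r\odot y)$. The derivatives of $g_i$ with $|\beta|_\ba\leq1$ vanish at $0$, and the others are $O(r^{|\beta|_\ba-1})$ on $Q$. By Taylor's formula $g_i\to0$ in $C^{a_*}(\overline Q)$ as $r\to0$, uniformly in $i$. Thus $v+\sum_i(\chi g_i)^{B_i}\to v$, the difference being small in $\WW^{\ba,\infty}$. This map equals $T_i$ on a box filling most of $B_i$, and $\ga T_i$ is constant.
\end{proof}

\section{$\ba$-quasiconvexity}\label{secQC}
Except in Subsection \ref{ssExtended}, an integrand is a locally bounded Borel function $F\colon\RRnm\to\RR$, and this includes $\ba$-quasiconvex functions. For $p<\infty$ we say that $F$ has $p$-growth if $|F(X)|\leq L(1+|X|^p)$ for some $L$. For $p=\infty$ nothing more is required.

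\subsection{Continuity of the envelope}\label{ssContinuity}
In \cite[Lemma 4.8]{P} a polynomial is cut off to obtain a growth bound for $\QQ F$. Making the transition layer thin gives continuity as well.

\begin{lemma}\label{lemCut}
For each $\tau\in(0,1)$ there is a constant $C_\tau$ such that, for all integrands $F$ and all $X,Y$,
$$\QQ F(X)\leq(1-\tau)\QQ F(Y)+\tau\sup\{F(Z)\colon|Z-X|\leq C_\tau|X-Y|\}.$$
\end{lemma}
\begin{proof}
Take a box $B\Subset Q$ with $|B|=(1-\tau)|Q|$ and $\chi\in\Cc(Q)$ equal to $1$ on $B$. For $\psi\in\Cc(Q)$ use the test function
\begin{equation}\label{eqTest}
\phi:=\chi P_{Y-X}+\psi^B.
\end{equation}
On $B$ we have $X+\ga\phi=Y+\ga\psi^B$, and on $Q\setminus B$ we have $|\ga\phi|\leq C_\tau|X-Y|$. Now take the infimum over $\psi$.
\end{proof}

\begin{proposition}\label{propEnvelope}
For every integrand $F$, either $\QQ F\equiv-\infty$, or $\QQ F$ is real-valued, continuous, and $\ba$-quasiconvex. If $p<\infty$, $F\leq L(1+|\cdot|^p)$, and $\QQ F(0)\geq-L$, then $|\QQ F|\leq C(1+|\cdot|^p)$ and, for every $\eps>0$,
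\begin{equation}\label{eqUC}
|\QQ F(X)-\QQ F(Y)|\leq\eps(1+|X|^p+|Y|^p)+C_\eps|X-Y|^p.
\end{equation}
The constants depend on $F$ only through $L$.
\end{proposition}
\begin{proof}
Suppose that $\QQ F$ is finite at some point. Lemma \ref{lemCut}, with $X$ equal to that point and $\tau=1/2$, shows that $\QQ F$ is locally bounded from below. With $X=0$ it gives the stated growth bound, as $\QQ F\leq F$. Next, the lemma shows that
$$\QQ F(X)-\QQ F(Y)\leq\tau|\QQ F(Y)|+\tau\sup\{F(Z)\colon|Z-X|\leq C_\tau|X-Y|\}.$$
As $\tau$ is arbitrary and $X,Y$ may be exchanged, this yields continuity and \eqref{eqUC}.

Given $\phi\in\Cc(Q)$, take $\phi_k\in\Cc(Q)$ and $\mathcal{B}_k$ from Lemma \ref{lemApprox} with $p=\infty$. On each $B\in\mathcal{B}_k$ add to $\phi_k$ a function $\psi^B$, where $\psi$ is nearly optimal for the constant value of $X+\ga\phi_k$ on $B$. This gives
$$|Q|\,\QQ F(X)\leq\int_{\bigcup\mathcal{B}_k}\QQ F(X+\ga\phi_k)\dd x+C\Big|Q\setminus\bigcup\mathcal{B}_k\Big|.$$
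Letting $k\to\infty$ proves $\ba$-quasiconvexity.
\end{proof}

In particular, every $\ba$-quasiconvex $G$ is continuous. By scaling it satisfies
\begin{equation}\label{eqQC}
\int_{\RR^N}\big(G(X+\ga\phi)-G(X)\big)\dd x\geq0
\end{equation}
for all $\phi\in\Cc(\RR^N)$. If $G$ has $p$-growth, mollification extends this to compactly supported $\phi\in\Wap(\RR^N)$.

\subsection{The modulus of continuity}
Fix a non-zero scalar function $\phi_0\in\Cc(Q)$ with $|\partial^\beta\phi_0|\leq1$ for $\beta\in A$. Each of these derivatives has mean zero and is not identically zero. Let $\alpha\in A$, $b\in\RR^n$, and $D\geq1$. Testing \eqref{eqQC} with $D^{-2\alpha\cdot\alpha}\phi_0(D^{2\alpha_1}x_1,\ldots,D^{2\alpha_N}x_N)\,b$ gives
\begin{equation}\label{eqStretch}
G(X)\leq\fint_QG(X+\Phi(x))\dd x,\qquad\Phi_\beta:=D^{2\alpha\cdot(\beta-\alpha)}\,\partial^\beta\phi_0\,b.
\end{equation}
This inequality is our replacement for separate convexity. We first use it in a barrier argument of the kind familiar from \cite{IL}.

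\begin{theorem}\label{thmModulus}
Let $G$ be $\ba$-quasiconvex and let $\omega$ be its oscillation on $\{|Z|\leq2R\}$. If $|X|,|X'|\leq R$ and $t:=|X-X'|/R>0$, then
$$|G(X)-G(X')|\leq C(\ba)\,\omega\,t\,\big(\log(16/t)\big)^{a_*^2/2}.$$
\end{theorem}
\begin{proof}
We may assume $\omega>0$. Let $\gamma\in[1/2,1)$. For $|s|\leq1$ we have $(1+s)^\gamma\leq1+\gamma s-(1-\gamma)s^2/16$. Hence there is $c_0=c_0(\ba)\in(0,1)$ with
$$\fint_Q(1+\partial^\alpha\phi_0)^\gamma\dd x\leq1-c_0(1-\gamma)\quad\text{for all }\alpha\in A.$$
Define $D$ by $mD^{-2\gamma}=c_0(1-\gamma)/2$, and set
$$y_\beta(Y):=D^{-\beta\cdot\beta}|Y_\beta|,\qquad\|Y\|:=\max_\beta y_\beta(Y),\qquad\Psi(Y):=\sum_\beta y_\beta(Y)^\gamma.$$
Given $Y\neq0$, choose $\alpha$ with $y_\alpha(Y)=\|Y\|$ and take $\Phi$ from \eqref{eqStretch} with $b=Y_\alpha$. Then
$$y_\beta(\Phi)\leq D^{-(\beta-\alpha)\cdot(\beta-\alpha)}\|Y\|.$$
Distinct elements of $A$ differ in at least two coordinates, so $y_\beta(\Phi)\leq D^{-2}\|Y\|$ for $\beta\neq\alpha$. Therefore $\|\Phi\|\leq\|Y\|$ and, by subadditivity of $s\mapsto s^\gamma$,
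\begin{equation}\label{eqBarrier}
\fint_Q\Psi(Y+\Phi)\dd x\leq\Psi(Y)-c_0(1-\gamma)\|Y\|^\gamma+mD^{-2\gamma}\|Y\|^\gamma<\Psi(Y).
\end{equation}

Let $r:=RD^{-a_*^2}/(2\sqrt m)$, so that $\|Y\|\leq2r$ implies $|Y|\leq R$. On the compact set $\{Y\colon|X+Y|\leq2R\}$ consider
$$\Theta(Y):=G(X+Y)-G(X)-\omega r^{-\gamma}\Psi(Y).$$
Suppose that $\Theta$ has a positive maximum at $Y$. Then $0<\|Y\|<r$, so $Y+\Phi$ takes values in the same set. Now \eqref{eqStretch} and \eqref{eqBarrier} give $\Theta(Y)<\fint_Q\Theta(Y+\Phi)\dd x$, a contradiction. Thus $\Theta\leq0$, and
$$G(X')-G(X)\leq C\omega D^{\gamma a_*^2}t^\gamma\leq C\omega(1-\gamma)^{-a_*^2/2}t^\gamma.$$
Choose $1-\gamma=1/\log(16/t)$, so that $t^\gamma\leq et$, and exchange $X$ and $X'$.
\end{proof}

\subsection{The wave cone}
The symbol of $\ga$ is the map $\BB(\xi)b:=((i\xi)^\alpha b)_{\alpha\in A}$, where $b\in\mathbb{C}^n$. It is injective for $\xi\in\RR^N\setminus\{0\}$. The wave cone $\Lambda$ is the set of \emph{real} matrices of the form $\BB(\xi)b$ with $\xi\neq0$. The first two parts of the next lemma follow \cite{KSW}.

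\begin{lemma}\label{lemWave}
Let $G$ be $\ba$-quasiconvex and $Z\in\RRnm$.

i) Let $\nu\neq\delta_0$ be a compactly supported probability measure on $\RR$ with mean zero. If $G(X)\leq\int G(X+hsZ)\dd\nu(s)$ for all $X$ and $h>0$, then $G$ is convex in the direction $Z$.

ii) If $Z\in\Lambda$ then $G$ is convex in the direction $Z$.

iii) If $G$ has $1$-growth and is convex in the direction $Z$, then the limit $G^\infty(Z):=\lim_{s\to\infty}G(sZ)/s$ exists and
\begin{equation}\label{eqSlope}
G(X+sZ)\leq G(X)+sG^\infty(Z)\quad\text{for all }X\text{ and }s\geq0.
\end{equation}
\end{lemma}
\begin{proof}
The inequality in i) is preserved by mollification. For smooth $G$, letting $h\to0$ gives $D^2G[Z,Z]\geq0$.

For ii) let $Z=\BB(\xi)b$ and take a non-zero scalar $\chi\in\Cc(Q)$. The $\ba$-gradient of $ht^{-1}\chi\operatorname{Re}(be^{i(t\odot\xi)\cdot x})$ is $h\chi\cos((t\odot\xi)\cdot x)Z+O(t^{-\kappa})$. Letting $t\to\infty$ in \eqref{eqQC} gives the hypothesis of i), where $\nu$ is the distribution of $\chi(x)\cos\vartheta$ on $Q\times(0,2\pi)$.

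For iii), \eqref{eqUC} shows that the slope at $+\infty$ of the convex function $s\mapsto G(X+sZ)$ does not depend on $X$.
\end{proof}

\section{Coercivity}\label{secCoercivity}
By \cite[Theorem 4.3]{P}, coercivity is governed by the $\ba$-quasiconvexity of $F-c|\cdot|^q$ at one point. For one-homogeneous $F$ and $q=1$, the next theorem shows that this condition holds only if $F-c|\cdot|$ lies above a linear function. As in \cite{KK}, we make the integrand linear in one direction after another. Although $\Lambda$ need not span $\RRnm$, each step produces a new direction of convexity.

\begin{theorem}\label{thmHomogeneous}
Let $F$ be a positively one-homogeneous integrand. Then $\QQ F\not\equiv-\infty$ if and only if $F$ has a linear minorant.
\end{theorem}
\begin{proof}
A linear minorant of $F$ is also one of $\QQ F$. For the converse, consider pairs $(G,W)$, where $G\leq F$ is positively one-homogeneous and $\ba$-quasiconvex, $W\subset\RRnm$ is a subspace, and
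$$G(X+Y)=G(X)+G(Y)\quad\text{for all }X\in\RRnm,\ Y\in W.$$
Then $G$ is linear on $W$. The pair $(\QQ F,\{0\})$ is of this kind, so it suffices to enlarge $W$ whenever $W\neq\RRnm$.

Let $A'$ be the set of $\alpha\in A$ with $\RR^n\otimes e_\alpha\not\subset W$. Choose $\alpha\in A'$ maximising $\alpha\cdot\alpha$, and $Z=b\otimes e_\alpha\notin W$. Apply \eqref{eqStretch} with $hb$ in place of $b$. The columns of $\Phi$ with $\beta\notin A'$ form a $W$-valued field with mean zero, so they may be deleted without changing the integral. For $\beta\in A'\setminus\{\alpha\}$ we have $\alpha\cdot(\beta-\alpha)<0$, so these columns tend to zero as $D\to\infty$. Hence
$$G(X)\leq\fint_QG(X+h\,\partial^\alpha\phi_0\,Z)\dd x,$$
and $G$ is convex in the direction $Z$ by Lemma \ref{lemWave}.

The functions $G_s(X):=G(X+sZ)-sG(Z)$, $s\geq0$, are $\ba$-quasiconvex and vanish at $0$. By \eqref{eqSlope} they decrease with $s$, and by Proposition \ref{propEnvelope} they are locally uniformly bounded. Their limit $\widetilde G\leq G$ is therefore real-valued and $\ba$-quasiconvex. It is positively one-homogeneous because $G_s(tX)=tG_{s/t}(X)$. Finally,
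$$\widetilde G(X+Y+tZ)=\widetilde G(X)+G(Y)+tG(Z)\quad\text{for }Y\in W,\ t\in\RR.$$
Thus $(\widetilde G,W+\RR Z)$ is again a pair of the required kind.
\end{proof}

\begin{corollary}[Conjecture 1 in \cite{KSW}]\label{corOrnstein}
Let $\gamma\in(0,\infty)^N$ and let $T_1,\ldots,T_\ell$ be constant coefficient differential operators that contain only derivatives $\partial^\alpha$ with $\alpha\cdot\gamma=1$. If
$$\|T_1f\|_{\LL^1}\leq C\sum_{j=2}^\ell\|T_jf\|_{\LL^1}\quad\text{for all }f\in\Cc(\RR^N),$$
then $T_1$ is a linear combination of $T_2,\ldots,T_\ell$.
\end{corollary}
\begin{proof}
The finitely many conditions $\alpha\cdot\gamma=1$ have integer coefficients, so we may assume $\gamma_j=g_j/k$ with $g_j,k\in\mathbb{N}$. Put $K:=\prod_jg_j$, $a_j:=kK/g_j$, and $\beta:=(K-1)\alpha_0$, where $\alpha_0$ is one of the multi-indices that occur. Then $T_j\partial^\beta\phi=l_j(\ga\phi)$ for linear forms $l_j$. Here $n=1$ for real scalars and $n=2$ for complex ones. Applying the inequality to $f=\partial^\beta\phi$ shows that $F:=C\sum_{j\geq2}|l_j|-|l_1|$ has $\QQ F(0)=0$. Thus $F$ has a linear minorant, and $F\geq0$ because $F$ is even. So $l_1$ vanishes on $\bigcap_{j\geq2}\ker l_j$, which gives the claim.
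\end{proof}

\section{Concentration}\label{secConcentration}
We now ask in which directions $\ba$-gradients can concentrate. A single estimate will give both a mixed smoothness version of the theorem of De Philippis and Rindler \cite{DR} and the failure of Lipschitz continuity. The use of a weak type inequality follows \cite{DR}. For recent work on concentrations under isotropic constraints see \cite{AA} and \cite{GR}.

\subsection{Anisotropic harmonic analysis}
We use the following standard facts. The first two (see \cite[Chapter III]{CW}) hold in $\RR^N$ and, with boxes of radius at most $1$, on the torus $\mathbb{T}:=\RR^N/(2\mathbb{Z})^N$.

(H1) If $O$ is measurable and $0<\eps<1$, then the union of the boxes $B$ with $|O\cap B|>\eps|B|$ has measure at most $C|O|/\eps$.

(H2) An open set $O$ of sufficiently small measure has a Whitney partition of unity $\sum_i\chi_i=1_O$ with $\chi_i\in\Cc(B_i;[0,1])$. The boxes $2B_i$ lie in $O$ and have bounded overlap, and $C_0B_i\not\subset O$. Each $\chi_i$ is \emph{adapted} to $B_i$, meaning that its rescaling to $Q$ has $C^{a_*}$ norm at most $C_0$. Here $C_0=C_0(\ba)$ is a large constant.

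(H3) For every Radon measure $\sigma$, the Lebesgue differentiation theorem holds with centred boxes in place of balls (see \cite{Guz}).

(H4) Let $T$ be a Fourier multiplier whose symbol is smooth on $\RR^N\setminus\{0\}$ and invariant under $\xi\mapsto r\odot\xi$. Let $K$ bound its derivatives on the unit sphere up to a sufficiently high order, depending on $\ba$. Then $|\{|Tg|>t\}|\leq CK\|g\|_1/t$ (see \cite{FR}). The kernel of $T$ is smooth and homogeneous of degree $-d$ away from $0$, so that
$$\int_{\RR^N\setminus sB}|Tb|\dd x\leq CKs^{-1/a_*}\|b\|_1$$
whenever $s\geq2$ and $b$ has integral zero and vanishes outside the box $B$.

We also note that if $\sigma\geq\Leb$ near $x_0$, then there are arbitrarily small $r$ with
\begin{equation}\label{eqDoubling}
\sigma(Q_{8r}(x_0))\leq2\cdot8^d\,\sigma(Q_r(x_0)).
\end{equation}
Otherwise, iteration would give $\sigma(Q_r(x_0))/|Q_r|\to0$ along a sequence of radii.

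\subsection{A rigidity estimate}
For $|X|=1$ let $\pi_X$ be the orthogonal projection onto $X^\perp$, extended to complex matrices, and let
$$\theta(X):=\min\{|\pi_X\BB(\xi)b|\colon|\xi|=|b|=1\}.$$
This function is bounded, and it vanishes exactly when $X\in\Lambda$.

\begin{lemma}\label{lemRigid}
Let $B$ be a box, $u\in C^\infty(2B)$, $v:=\ga u$, and $\int_{2B}|v|\dd x\leq M<\infty$. Let $\chi\in\Cc(B;[0,1])$ be adapted to $B$ and put $f:=\chi v$. Suppose that, for some $|X|=1$ and $\eps>0$,

i) $|\{|f|>\eps M/|B|\}|\leq\eps|B|$;

ii) $\pi_Xf=g+\sum_lb_l$, where $\|g\|_1\leq\eps M$, $\sum_l\|b_l\|_1\leq2M$, each $b_l$ has integral zero and vanishes outside a box $B_l$, and $|\bigcup_lB_l|\leq\eps|B|$.

\noindent Then $\theta(X)^C|\int f\dd x|\leq C\eps^cM$, where $C,c$ depend only on $\ba$ and $n$.
\end{lemma}
\begin{proof}
We may assume that $B=Q$, $M=1$, $\theta(X)>0$, and that $\eps$ is small. Define $\delta$ by $\eps=\delta^{4d}$ and let $w:=\chi(u-\rho_\delta*u)$. Leibniz's rule, Lemma \ref{lemLower}, and the bound $\|\chi(\rho_\delta*v)-\rho_\delta*f\|_1\leq C\delta^{1/a_*}$ give
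\begin{equation}\label{eqHigh}
\ga w=f-\rho_\delta*f+R,\qquad\|R\|_1\leq C\delta^\kappa.
\end{equation}
The radius of $B_l$ is at most $\delta^4$ and $b_l$ has integral zero, so $\|\rho_\delta*b_l\|_1\leq C\delta^\kappa\|b_l\|_1$. Consequently $\pi_X\ga w=\widetilde g+\sum_lb_l$ with $\|\widetilde g\|_1\leq C\delta^\kappa$.

We have $\ga w=T(\pi_X\ga w)$, where $T$ has the symbol $\BB(\BB^*\pi_X\BB)^{-1}\BB^*$. It satisfies (H4) with $K=C\theta(X)^{-C}\geq1$. By (H1) the union of the boxes $\delta^{-1}B_l$ has measure at most $C\delta^{3d}$. Outside this union the $\LL^1$ norm of $T\sum_lb_l$ is at most $CK\delta^\kappa$. Hence
$$|\{|\ga w|>t\}|\leq C\delta^{3d}+CK\delta^\kappa/t.$$
By \eqref{eqHigh} and i), the same bound holds for $|\{|\rho_\delta*f|>t\}|$ when $t\geq3\eps$. The function $\rho_\delta*f$ is supported in $Q_2$ and bounded by $C\delta^{-d}$. Integrating in $t$, we obtain
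$$\Big|\int f\dd x\Big|\leq\|\rho_\delta*f\|_1\leq C\eps+C\delta^{2d}+CK\delta^\kappa\log(1/\delta)\leq CK\eps^c.\qedhere$$
\end{proof}

\begin{theorem}\label{thmPolar}
If $u\in\LL^1(\Omega;\RR^n)$ and $\mu=\ga u$ is a finite measure, with singular part $\mu^s$, then $\frac{\mathrm{d}\mu^s}{\mathrm{d}|\mu^s|}\in\Lambda$ at $|\mu^s|$-almost every point.
\end{theorem}
\begin{proof}
Write $\mu=V\Leb+\mu^s$ and $\sigma:=\Leb+|\mu|$. By (H3), at $|\mu^s|$-almost every $x_0$ the unit matrix $X:=\frac{\mathrm{d}\mu^s}{\mathrm{d}|\mu^s|}(x_0)$ satisfies
$$|\mu-X\sigma|(Q_{8r}(x_0))+\int_{Q_{8r}(x_0)}|V|\dd x=o\big(\sigma(Q_{8r}(x_0))\big).$$
Given $\eps\in(0,1)$, choose $r$ satisfying \eqref{eqDoubling} so that the left-hand side is at most $\eps^2M/2$, where $M:=\sigma(Q_{8r}(x_0))$. Take $\chi$ adapted to $B:=Q_{2r}(x_0)$ and equal to $1$ on $Q_r(x_0)$. Let $v:=\omega_s*\mu$, with $\omega_s$ a standard non-negative mollifier. As $s\to0$ we have $v\to V$ almost everywhere. So for small $s$ the hypotheses of Lemma \ref{lemRigid} hold, the first by Chebyshev's inequality and the second with no terms $b_l$. Letting $s\to0$ gives
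$$\theta(X)^C\big(\sigma(Q_r(x_0))-\eps^2M\big)\leq\theta(X)^C\Big|\int\chi\dd\mu\Big|\leq C\eps^cM.$$
Since $\sigma(Q_r(x_0))\geq cM$ and $\eps$ is arbitrary, $\theta(X)=0$.
\end{proof}

\subsection{Failure of Lipschitz continuity}
\begin{defi}
A multi-index $\alpha\in A$ is exceptional if there is $\beta\in A$ such that $|\alpha|-|\beta|$ is odd and $\beta_j=0$ whenever $\alpha_j=0$.
\end{defi}
For $\ba=(2,4)$ the multi-index $(1,2)$ is exceptional. There are no exceptional multi-indices for $\ba=(1,2)$, nor in the case of equal parities.

\begin{lemma}\label{lemTheta}
If $\alpha$ is exceptional and $|X|=1$, then $\theta(X)\geq c|X_\alpha|^{a_*}$.
\end{lemma}
\begin{proof}
Let $c_1:=\min\{|\BB(\xi)b|\colon|\xi|=|b|=1\}>0$ and $y:=c_1|X_\alpha|/4$. We may assume $\theta(X)<y$. Take $\xi,b$ attaining $\theta(X)$. After multiplying $b$ by a unimodular constant, we have $\BB(\xi)b=zX+R$ with $z\geq0$ and $|R|=\theta(X)$. Then $z\geq c_1/2$ and $|\xi^\alpha|\geq y$. Hence $|\xi_j|\geq y$ whenever $\alpha_j\neq0$, and $|\xi^\alpha|,|\xi^\beta|\geq y^{a_*}$ for $\beta$ as in the definition. The imaginary parts of $(i\xi)^\alpha b$ and $(i\xi)^\beta b$ have norm at most $\theta(X)$. As the parities differ, one of them controls $\operatorname{Re}b$ and the other $\operatorname{Im}b$. Thus $1=|b|\leq2\theta(X)y^{-a_*}$.
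\end{proof}

The next result shows that the $\LL^1$ bound in Alberti's Lusin theorem for gradients \cite{Alberti} has no analogue when exceptional multi-indices exist. The proof selects a generation of boxes on which the $\LL^1$ norm of the averages barely increases, an idea also used in \cite{ASW} and \cite{Sto}.

\begin{proposition}\label{propSmall}
Let $\alpha$ be exceptional, $\phi\in\Cc(Q)$, and $v:=X+\ga\phi$. If $|\{x\in Q\colon v(x)\neq0\}|\leq e^{-\ell}$ with $\ell\geq1$, then
$$|X_\alpha|\leq C\ell^{-c}\|v\|_{\LL^1(Q)}.$$
\end{proposition}
\begin{proof}
We may assume that $\|v\|_1=1$ and that $\ell$ is large. Extended periodically, $v$ is a smooth $\ba$-gradient on $\RR^N$, and we regard it as a function on $\mathbb{T}$. Put $\eps:=1/\ell$ and $J:=\lfloor\sqrt\ell\rfloor$. Let $O_0:=\{v\neq0\}$, and let $O_{k+1}$ be the union of the boxes $B$ with $|O_k\cap B|>\eps|B|$. These open sets increase, and $|O_J|\leq(C\ell)^Je^{-\ell}$ is small. For each $k\leq J$ fix a Whitney partition of $O_k$, and let $S_k\in[0,1]$ be the sum of $|\int\chi v\dd x|$ over its members $\chi$.

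Fix $k<J$. We use the index $i$ for the partition of $O_{k+1}$ and $l$ for that of $O_k$. In any box containing $C_0B_i$ the density of $O_k$ is at most $\eps$. If $B_l$ meets $B_i$, it must therefore have the smaller radius, since otherwise $CB_l$ would be such a box, with density at least $C^{-d}$. So these boxes $B_l$ lie in $O_k\cap CB_i$, and
\begin{equation}\label{eqUnion}
\Big|\bigcup\{B_l\colon B_l\cap B_i\neq\emptyset\}\Big|\leq C\eps|B_i|.
\end{equation}
In particular, each of them lies in $2B_i$, and $\chi_i$ oscillates on it by at most $C\eps^c$. By bounded overlap, each $B_l$ meets at most $C$ boxes $B_i$. Set
$$z_i:=\int\chi_iv\dd x,\qquad z_{il}:=\int\chi_i\chi_lv\dd x,\qquad\Delta_i:=\sum_l|z_{il}|-|z_i|.$$
Then $z_i=\sum_lz_{il}$, so $\Delta_i\geq0$. Replacing $\chi_i$ in $z_{il}$ by its value at the centre of $B_l$ gives $\sum_{i,l}|z_{il}|\leq S_k+C\eps^c$. Thus $\sum_i\Delta_i\leq S_k-S_{k+1}+C\eps^c$. Summing over $k$, we find a $k<J$ with
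\begin{equation}\label{eqFlat}
\sum_i\Delta_i\leq J^{-1}+C\eps^c\leq C\ell^{-c}.
\end{equation}

Fix this $k$ and put $M_i:=\int_{2B_i}|v|\dd x$, so that $\sum_iM_i\leq C$. For $z_i\neq0$ let $X^i:=z_i/|z_i|$ and $\pi_i:=\pi_{X^i}$. We have $|\pi_iz|^2\leq2|z|(|z|-X^i\cdot z)$ and $\sum_l(|z_{il}|-X^i\cdot z_{il})=\Delta_i$. The Cauchy--Schwarz inequality gives $\sum_l|\pi_iz_{il}|\leq(2\Delta_iM_i)^{1/2}$. Apply Lemma \ref{lemRigid} to $f=\chi_iv$ with
$$g:=\sum_l\pi_iz_{il}\frac{1_{B_l}}{|B_l|},\qquad b_l:=\pi_i\Big(\chi_i\chi_lv-z_{il}\frac{1_{B_l}}{|B_l|}\Big),$$
where $B_l$ ranges over the boxes meeting $B_i$. Since $f$ vanishes outside the union in \eqref{eqUnion}, both hypotheses hold with $\eps_i:=C\eps+(2\Delta_i/M_i)^{1/2}$. By Lemma \ref{lemTheta} and $|z_i|\leq M_i$, there is $q\geq1$ such that
$$\big(|(z_i)_\alpha|/M_i\big)^q\leq|X^i_\alpha|^q\,|z_i|/M_i\leq C\eps_i^c.$$
Hence $|(z_i)_\alpha|\leq C\eps_i^{c'}M_i$ for some $c'\in(0,1)$. As $\sum_iz_i=|Q|X$, H\"older's inequality yields
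$$|X_\alpha|\leq C\eps^{c'}+C\Big(\sum_i\Delta_i\Big)^{c'/2},$$
and \eqref{eqFlat} completes the proof.
\end{proof}

\begin{theorem}\label{thmLipschitz}
All $\ba$-quasiconvex functions are locally Lipschitz if and only if $A$ contains no exceptional multi-index. If $\alpha$ is exceptional, there is an $\ba$-quasiconvex $\Gamma$ with $\Gamma(0)=0$ and $|\cdot|\leq\Gamma\leq|\cdot|+1$ such that, whenever $X_\alpha\neq0$,
$$\Gamma(tX)\geq c\,|X_\alpha|\,t\,(\log(1/t))^c\quad\text{for all small }t>0.$$
\end{theorem}
\begin{proof}
Suppose that $\alpha$ is not exceptional. For $b\in\RR^n$ and $\xi$ with $\xi_j=0$ whenever $\alpha_j=0$, the matrix $\BB(\xi)(i^{-|\alpha|}b)$ is real, so it lies in $\Lambda$. It is a polynomial in $\xi$, and its coefficient $b\otimes e_\alpha$ must lie in the span of $\Lambda$. If there are no exceptional multi-indices, $\Lambda$ therefore contains a basis. By Lemma \ref{lemWave}, $\ba$-quasiconvex functions are separately convex in this basis, hence locally Lipschitz (\cite[Theorem 2.31]{Dac}).

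If $\alpha$ is exceptional, let $\Gamma:=\QQ F$ with $F(Y):=|Y|+1_{\{Y\neq0\}}$. For $v=tX+\ga\phi$, either $|\{v\neq0\}|>\sqrt t$, or Proposition \ref{propSmall} applies with $\ell=\frac12\log(1/t)$. In both cases $\fint_QF(v)\dd x$ satisfies the stated lower bound for small $t$.
\end{proof}

\section{Lower semicontinuity}\label{secLSC}
The classical arguments use a Lipschitz estimate for the integrand. We show that the weaker estimate \eqref{eqUC} is enough.

\subsection{The $p$-growth case}\label{ssLSC}
Let $G$ be $\ba$-quasiconvex with $p$-growth, $p<\infty$. Let $B'\Subset B$ be boxes, $w\in\Wap(B)$, and let $\chi\in\Cc(B;[0,1])$ equal $1$ on $B'$. Testing \eqref{eqQC} with $\chi w$ gives
\begin{multline}\label{eqLayer}
\int_BG(X+\ga w)\dd x\geq|B|G(X)-C\int_{B\setminus B'}(1+|X|^p+|\ga w|^p)\dd x\\
-C_\chi\sum_{|\beta|_\ba<1}\int_B|\partial^\beta w|^p\dd x.
\end{multline}
The constants depend on $G$ only through its growth bound, and $C$ does not depend on $\chi$. We now proceed as in \cite{Meyers} and \cite{Marcellini}.

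\begin{proposition}\label{propLSC}
Let $1\leq p\leq\infty$ and let $G$ be $\ba$-quasiconvex with $p$-growth. If $V\in\LL^p(\Omega;\RRnm)$, $w_j\wk0$ in $\Wap(\Omega)$, and $0\leq\eta\in C_c(\Omega)$, then
$$\liminf_{j\to\infty}\int_\Omega\eta\,G(V+\ga w_j)\dd x\geq\int_\Omega\eta\,G(V)\dd x.$$
\end{proposition}
\begin{proof}
Let $p<\infty$. Pass to a subsequence that realises the lower limit and satisfies $|\ga w_j|^p\Leb\wks\sigma$. Let $B\Subset\Omega$ be a box with $\sigma(\partial B)=0$. In \eqref{eqLayer} take $w=w_j$, let $j\to\infty$ using Lemma \ref{lemLower}, and then let $B'$ increase to $B$. This gives
\begin{equation}\label{eqBox}
\liminf_{j\to\infty}\int_BG(X+\ga w_j)\dd x\geq|B|G(X)\quad\text{for all }X.
\end{equation}
Take a grid of boxes of small radius $r$ with $\sigma$-null faces. Define $V_r,\eta_r$ by replacing $V,\eta$ with their averages on each box that meets the support of $\eta$. Summing \eqref{eqBox} proves the claim for $V_r,\eta_r$. As $r\to0$ we have $V_r\to V$ in $\LL^p$ and $\eta_r\to\eta$ uniformly. By \eqref{eqUC} and the growth bound, the integrals converge uniformly in $j$, and the claim follows.

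If $p=\infty$, the lower derivatives of $w_j$ tend to zero locally uniformly. So, for each $\chi$ and all large $j$, every argument of $G$ used above lies in one ball that does not depend on $\chi$ or $r$. There $G$ is bounded and uniformly continuous, and the same estimates hold with exponent $1$.
\end{proof}

\subsection{The linear growth case}
Let $\BV(\Omega)$ be the space of maps whose lower derivatives are in $\LL^1(\Omega)$ and whose $\ba$-gradient is a finite measure. We write $u_j\wks u$ if $u_j$ is bounded in $\BV(\Omega)$ and tends to $u$ in the sense of distributions. Let $G$ be $\ba$-quasiconvex with $0\leq G\leq L(1+|\cdot|)$. For $\ga u=\mu=V\Leb+\mu^s$ set
$$\overline\II_G(u):=\int_\Omega G(V)\dd x+\int_\Omega G^\infty\Big(\frac{\mathrm{d}\mu^s}{\mathrm{d}|\mu^s|}\Big)\dd|\mu^s|.$$
This is well defined by Theorem \ref{thmPolar} and Lemma \ref{lemWave}. The next proof uses the blow-up method of \cite{FM93}.

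\begin{proposition}\label{propBVLower}
If $u_j\in\WW^{\ba,1}(\Omega)$ and $u_j\wks u\in\BV(\Omega)$, then $\liminf_j\II_G(u_j)\geq\overline\II_G(u)$.
\end{proposition}
\begin{proof}
Along a subsequence realising the lower limit, let $G(\ga u_j)\Leb\wks\lambda$ and $(1+|\ga u_j|)\Leb\wks\sigma$ in $\Omega$. Write $\Leb=t\sigma$, $\mu=Z\sigma$, and $\lambda=e\sigma$. These densities are bounded, and $|Z|\leq1$. The measure $\mu^s$ is the restriction of $\mu$ to $\{t=0\}$, where $Z\in\Lambda$ holds $\sigma$-almost everywhere. It suffices to show that, $\sigma$-almost everywhere,
$$e\geq e_0:=\begin{cases}tG(Z/t)&\text{if }t>0,\\ G^\infty(Z)&\text{if }t=0.\end{cases}$$
Fix a $\sigma$-Lebesgue point $x_0$ of the three densities at which $t>0$ or $Z\in\Lambda$. From now on $t,Z,e,e_0$ denote the values at $x_0$.

Take $r_k\to0$ satisfying \eqref{eqDoubling}, and let $T_k:=\sigma(Q_{r_k}(x_0))/|Q_{r_k}|\geq1$, so that $1/T_k\to t$. Along a subsequence, the measures $S\mapsto\sigma(x_0+r_k\odot S)/(T_kr_k^d)$ converge weakly* in $Q_4$ to some $\tau$ with $\tau(\overline Q)>0$. If $t>0$ then $\tau=\Leb$. Put
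$$G_k(Y):=G(T_kY)/T_k,\qquad U_k(y):=(r_kT_k)^{-1}u_{j(k)}(x_0+r_k\odot y).$$
If $j(k)$ grows fast enough then, locally in $Q_4$,
$$\ga U_k\wks Z\tau,\qquad G_k(\ga U_k)\wks e\tau,\qquad T_k^{-1}+|\ga U_k|\wks\tau.$$
Fix $B=Q_s$ with $1<s<2$ and $\tau(\partial B)=0$. For small $\delta$ let $h:=\rho_\delta*\tau$ and $w_k:=U_k-\rho_\delta*U_k$. Then $\ga U_k-\ga w_k\to hZ$ uniformly on $B$. Since \eqref{eqUC} holds for $G_k$ uniformly in $k$,
\begin{equation}\label{eqBlow}
e\,\tau(B)=\lim_{k\to\infty}\int_BG_k(\ga w_k+hZ)\dd y.
\end{equation}

Let $\Sigma:=\max\{1,\sup_Bh\}$ and $H_k(Y):=G_k(Y+\Sigma Z)-\Sigma e_0$. These functions are $\ba$-quasiconvex, and we claim that
$$H_k(0)\to0,\qquad H_k\leq2L(1+|\cdot|),\qquad G_k(Y+hZ)\geq H_k(Y)+he_0\ \text{ on }B.$$
If $t>0$ this is immediate, because $h\equiv\Sigma=1$. If $t=0$, the first claim follows from $T_k\to\infty$. The other two follow from \eqref{eqSlope} for $G_k$, used with the increments $\Sigma Z$ and $(\Sigma-h)Z$.

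By Proposition \ref{propEnvelope}, $|H_k|\leq C(1+|\cdot|)$ for large $k$, with $C$ independent of $\delta$. Apply \eqref{eqLayer} to $H_k$ and $w_k$ with $X=0$ and $p=1$. Together with \eqref{eqBlow} and Lemma \ref{lemLower}, this gives
$$e\,\tau(B)\geq e_0\int_Bh\dd y-C(\Leb+\tau)\big(\overline{(B\setminus B')+Q_\delta}\big)-C_\chi\delta^\kappa.$$
Let $\delta\to0$ and then let $B'$ increase to $B$. As $\tau(\partial B)=0$, we obtain $e\,\tau(B)\geq e_0\tau(B)$.
\end{proof}

\section{Relaxation}\label{secRelax}
It remains to construct recovery sequences. Without coercivity the energy gives no bound on the oscillations that we insert, so such a bound has to be part of the construction.

\subsection{The $p$-growth case}\label{ssRelax}
Our main result is the following.

\begin{theorem}\label{thmMain}
Let $\Omega\subset\RR^N$ be bounded and open, let $1\leq p\leq\infty$, and let $F\colon\RRnm\to\RR$ be a Borel integrand of $p$-growth. Then, for every $u\in\Wap(\Omega)$,
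$$\inf\Big\{\liminf_{j\to\infty}\II_F(u_j)\colon u_j\in\Wap_u(\Omega),\ u_j\wk u\Big\}=\int_\Omega\QQ F(\ga u)\dd x.$$
On each Dirichlet class, $\II_{\QQ F}$ is the largest sequentially weakly lower semicontinuous functional below $\II_F$. If $F$ is bounded from below, both statements also hold on $\Wap(\Omega)$ with no boundary condition.
\end{theorem}
\begin{proof}
We first show that $\II_{\QQ F}$ is lower semicontinuous. We may assume that $\QQ F$ is finite, so that Proposition \ref{propLSC} applies to it. Let $u_j\wk u$, $V:=\ga u$, and $w_j:=u_j-u$. If $w_j\in\Wap_0(\Omega)$, extend $V$ and $w_j$ by zero to a bounded neighbourhood of $\overline\Omega$ and take $\eta=1$ on $\Omega$. The contributions from outside $\Omega$ are equal on both sides and cancel. If instead $F$ is bounded from below, we may assume $F\geq0$ and let $\eta$ increase to $1_\Omega$. As $\QQ F\leq F$, it remains to prove that the infimum is at most $\II_{\QQ F}(u)$.

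Fix $\eps>0$. The function $G:=\max\{\QQ F,-1/\eps\}$ is continuous and has $p$-growth. We claim that for each $R$ there is a family $\{\phi_X\colon|X|\leq R\}\subset\Cc(Q)$, bounded in $\WW^{\ba,\infty}$, such that
\begin{equation}\label{eqUniform}
\fint_QF(X+\ga\phi_X)\dd x\leq G(X)+\eps.
\end{equation}
Fix a small $\tau$, and then a finite net in the ball $\{|X|\leq R\}$ of mesh at most $1/C_\tau$. For each point $Y$ of the net choose $\psi_Y\in\Cc(Q)$ with $\fint_QF(Y+\ga\psi_Y)\dd x\leq G(Y)+\eps/2$. Define $\phi_X$ by \eqref{eqTest}, where $Y$ is a nearest point of the net and $\psi=\psi_Y$. This family is bounded, and the left-hand side of \eqref{eqUniform} is at most
$$(1-\tau)(G(Y)+\eps/2)+\tau\sup_{|Z|\leq R+1}F(Z).$$
This proves the claim, provided that $\tau$ and the mesh are small enough.

Take $u_k$ and $\mathcal{B}_k$ from Lemma \ref{lemApprox}. Let $X_B$ be the value of $\ga u_k$ on $B\in\mathcal{B}_k$, and let $\Omega_k$ be the union of the boxes with $|X_B|\leq R$. The sequences $F(\ga u_k)$ and $G(\ga u_k)$ are equiintegrable, and $\limsup_k|\Omega\setminus\Omega_k|\leq C/R$. So we may fix $R$ with
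$$\limsup_{k\to\infty}\int_{\Omega\setminus\Omega_k}\big(|F(\ga u_k)|+|G(\ga u_k)|\big)\dd x\leq\eps.$$
Set
$$\widetilde u_k:=u_k+\sum_{B\in\mathcal{B}_k,\ |X_B|\leq R}(\phi_{X_B})^B\in\Wap_u(\Omega).$$
The sum is bounded in $\WW^{\ba,\infty}$ and its lower derivatives tend to zero uniformly. Hence $\widetilde u_k\wk u$ in $\Wap$. By \eqref{eqUniform} and $\II_G(u_k)\to\II_G(u)$,
$$\limsup_{k\to\infty}\II_F(\widetilde u_k)\leq\II_G(u)+\eps(|\Omega|+1).$$
As $\eps\to0$, the right-hand side tends to $\II_{\QQ F}(u)$ by monotone convergence.
\end{proof}

\begin{corollary}\label{corExistence}
Let $\Omega$, $p$, and $F$ be as in Theorem \ref{thmMain}.

i) The functional $\II_F$ is sequentially weakly lower semicontinuous on every Dirichlet class if and only if $F$ is $\ba$-quasiconvex. If $F$ is bounded from below, the same is true on $\Wap(\Omega)$.

ii) Let $1<p<\infty$ and suppose that $\QQ(F-c|\cdot|^p)\not\equiv-\infty$ for some $c>0$. Then $\II_{\QQ F}$ attains its minimum on each Dirichlet class, and the minimum equals the infimum of $\II_F$ on that class.
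\end{corollary}
\begin{proof}
Part i) follows from the theorem, with $u=P_X$ for the necessity. For ii) let $H:=\QQ(F-c|\cdot|^p)$. Then $H+c|\cdot|^p$ is an $\ba$-quasiconvex minorant of $F$, hence of $\QQ F$. For $\phi\in\Wap_0(\Omega)$ we have $\II_H(\phi)\geq|\Omega|H(0)$, so \eqref{eqUC} for $H$ gives
$$\II_{\QQ F}(g+\phi)\geq c'\|\ga\phi\|_p^p-C_g.$$
Lemma \ref{lemLower} with $\delta=1$ and the one-dimensional Poincar\'e inequality give $\|\phi\|_{\Wap}\leq C\|\ga\phi\|_p$. The Direct Method now applies.
\end{proof}

\subsection{The linear growth case}
\begin{theorem}\label{thmBV}
Let $\Omega$ be bounded and open, and let $F$ be a Borel function with $0\leq F\leq L(1+|\cdot|)$. Then $\overline\II_{\QQ F}$ is the largest sequentially weakly* lower semicontinuous functional on $\BV(\Omega)$ that lies below $\II_F$ on $\WW^{\ba,1}(\Omega)$.
\end{theorem}
\begin{proof}
Let $G:=\QQ F$, $u\in\BV(\Omega)$, and $\ga u=\mu=V\Leb+\mu^s$. We first construct $u_k\in\WW^{\ba,1}(\Omega)$ whose lower derivatives converge in $\LL^1$ to those of $u$ and which satisfy
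\begin{equation}\label{eqStrict}
\int_\Omega|(1,\ga u_k)|\dd x\to|(\Leb,\mu)|(\Omega),\qquad\limsup_{k\to\infty}\II_G(u_k)\leq\overline\II_G(u).
\end{equation}
Let $\{\zeta_i\}\subset\Cc(\Omega)$ be a locally finite partition of unity. The functions $R_i:=\ga(\zeta_iu)-\zeta_i\mu$ are in $\LL^1$ and sum to zero. Put $u_k:=\sum_i\omega_{s_i}*(\zeta_iu)$, with standard non-negative mollifiers. Choose $s_i$ so small that the sum is locally finite in $\Omega$, and that mollification changes $\zeta_i$, $R_i$, and the lower derivatives of $\zeta_iu$ by at most $2^{-i}/k$ in $\LL^1$. Then $(1,\ga u_k)$ differs from $\sum_i\omega_{s_i}*(\zeta_i(\Leb,\mu))$ by $O(1/k)$ in $\LL^1$. With the lower semicontinuity of the total variation, this gives the first part of \eqref{eqStrict}.

By \eqref{eqUC}, the functions $G(t\,\cdot)/t$ with $t\geq1$ are locally equicontinuous. Hence $G^\#(X):=\limsup_{t\to\infty}G(tX)/t$ is continuous, and $G_M:=\max\{G,G^\#-M\}$ satisfies $G_M(tX)/t\to G^\#(X)$ locally uniformly. So $(s,X)\mapsto|s|G_M(X/|s|)$ extends continuously to $s=0$. Reshetnyak's continuity theorem (\cite[Theorem 2.39]{AFP}) yields
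$$\limsup_{k\to\infty}\II_G(u_k)\leq\int_\Omega G_M(V)\dd x+\int_\Omega G^\#\Big(\frac{\mathrm{d}\mu^s}{\mathrm{d}|\mu^s|}\Big)\dd|\mu^s|.$$
As $G^\#=G^\infty$ on $\Lambda$, letting $M\to\infty$ proves \eqref{eqStrict}.

By \eqref{eqStrict}, a weakly* convergent sequence in $\BV$ can be replaced by one in $\WW^{\ba,1}$ with the same limit, without increasing the lower limit of $\overline\II_G$. So $\overline\II_G$ is lower semicontinuous by Proposition \ref{propBVLower}. If $J$ is any lower semicontinuous functional with $J\leq\II_F$ on $\WW^{\ba,1}$, then Theorem \ref{thmMain} gives $J\leq\II_G$ on $\WW^{\ba,1}$, and \eqref{eqStrict} gives $J\leq\overline\II_G$.
\end{proof}

\subsection{The extended real-valued case}\label{ssExtended}
Let $1<p<\infty$. We recall the notions used in \cite{P}. For fields in $\LL^p(\Omega;\RRnm)$ we write $V_j\apc V$ if $V_j\wk V$ in $\LL^p$ and $V_j-V-\ga w_j\to0$ in $\LL^p$ for some $w_j\in\Wap(\Omega)$. Let $\mathbb{H}^p_X$ be the set of homogeneous Young measures with barycentre $X$ that are generated by the $\ba$-gradients of a bounded sequence in $\Wap(Q)$. A function $G\colon\RRnm\to(-\infty,\infty]$ is closed $\Wap$-quasiconvex if it is lower semicontinuous and $G(X)\leq\int G\dd\nu$ for all $X$ and all $\nu\in\mathbb{H}^p_X$. For $F\geq0$ let $\overline F$ be the supremum of its closed $\Wap$-quasiconvex minorants. It is itself closed $\Wap$-quasiconvex.

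We use two results of Prosinski.

(P1) If $G\geq0$ is closed $\Wap$-quasiconvex and $B$ is a box, then $V\mapsto\int_BG(V)\dd x$ is sequentially lower semicontinuous under $\apc$ (\cite[Corollary 6.12]{P}).

(P2) Each $\nu\in\mathbb{H}^p_X$ is generated by a $p$-equiintegrable sequence $X+\ga\phi_j$ with $\phi_j\in\Cc(Q)$ (\cite[Corollary 3.6]{P}).

\begin{theorem}\label{thmExtended}
Let $\Omega$ be bounded and open, $1<p<\infty$, and let $F\colon\RRnm\to[0,\infty]$ be Borel. Then $V\mapsto\int_\Omega\overline F(V)\dd x$ is the largest functional on $\LL^p(\Omega;\RRnm)$ that is sequentially lower semicontinuous under $\apc$ and lies below $V\mapsto\int_\Omega F(V)\dd x$.
\end{theorem}
\begin{proof}
Lower semicontinuity follows from (P1) by exhausting $\Omega$ with disjoint boxes. Let $J$ be any lower semicontinuous minorant. We may assume that $F(X_0)<\infty$ for some $X_0$.

Call a set $\mathcal{E}\subset\RRnm\times[0,\infty)$ admissible if $J(V)\leq\int_\Omega f\dd x$ for every measurable $(V,f)\colon\Omega\to\mathcal{E}$ with finite range. The epigraph of $F$ is admissible, and so is the union of a chain of admissible sets. By Zorn's lemma the epigraph lies in a maximal admissible set $\mathcal{E}$. Strong convergence implies $\apc$ convergence, so the closure of an admissible set is admissible. Adding points above existing ones also preserves admissibility. Thus $\mathcal{E}$ is the epigraph of a lower semicontinuous function $G$ with $0\leq G\leq F$. If $G(V)\in\LL^1$, then $(V,G(V))$ is a limit in $\LL^p\times\LL^1$ of $\mathcal{E}$-valued maps with finite range. Therefore
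\begin{equation}\label{eqJG}
J(V)\leq\int_\Omega G(V)\dd x\quad\text{for all }V\in\LL^p.
\end{equation}
It suffices to prove that $G$ is closed $\Wap$-quasiconvex, since then $G\leq\overline F$.

Let $\nu\in\mathbb{H}^p_X$ with $t:=\int G\dd\nu<\infty$. We show that $\mathcal{E}\cup\{(X,t)\}$ is admissible, so that $G(X)\leq t$ by maximality. Take $\phi_j$ from (P2). The distributions of $X+\ga\phi_j$ on $Q$ converge to $\nu$ together with their $p$-th moments, hence in the $p$-Wasserstein distance. So there are fields $Y_j$ on $Q$, with distribution exactly $\nu$, such that
$$\|Y_j-X-\ga\phi_j\|_{\LL^p(Q)}\to0.$$
Indeed, approximate $X+\ga\phi_j$ by a simple function and couple its distribution optimally with $\nu$. Each level set is non-atomic, so the corresponding conditional distribution can be realised on it.

Let $(V,f)$ have finite range in $\mathcal{E}\cup\{(X,t)\}$, and let $S$ be the set on which it equals $(X,t)$. Choose finite unions $S_j\subset\Omega$ of disjoint boxes, with radii tending to zero, such that $|S_j\triangle S|\to0$. Define $V_j$ to be the rescaled copy of $Y_j$ on each box of $S_j$, to be $X_0$ on $S\setminus S_j$, and to be $V$ elsewhere. Let $w_j$ be the sum of the functions $(\phi_j)^B$ over these boxes. Then $w_j\wk0$ in $\Wap(\Omega)$ and $V_j-V-\ga w_j\to0$ in $\LL^p$, so $V_j\apc V$. By \eqref{eqJG},
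$$J(V)\leq\liminf_{j\to\infty}\Big(t|S_j|+G(X_0)|S\setminus S_j|+\int_{\Omega\setminus S}f\dd x\Big)=\int_\Omega f\dd x.\qedhere$$
\end{proof}

\begin{remark}\label{remOneStep}
In Theorems \ref{thmBV} and \ref{thmExtended} the envelope need not be an infimum of lower limits. Let $N\geq2$, $n=1$, and let $y,z$ be the entries of $X$ that correspond to $\partial_1^{a_1}$ and $\partial_2^{a_2}$. Both coordinate directions lie in $\Lambda$.

For $F=(|y|-|z|^{1/2})_+$, convexity in $z$ gives $\QQ F=0$. However, if $u_j\wks u$, then $|\partial_2^{a_2}u_j|^{1/2}$ is equiintegrable. Hence $\liminf_j\II_F(u_j)\geq|(\partial_1^{a_1}u)^s|(\Omega)$.

Next let $F=e^{-|y|}/z$ for $z>0$, and $F=\infty$ otherwise. Oscillations in $y$ and lower semicontinuity give $\overline F=0$ on $\{z\geq0\}$. If $V_j\apc0$ with finite energies, then $z_j\to0$ in $\LL^1$ while $y_j$ is bounded in $\LL^1$, so $\int_\Omega F(V_j)\dd x\to\infty$. Also $\int F\dd\nu=\infty$ for every $\nu\in\mathbb{H}^p_0$. Thus coercivity cannot be dropped from the formula $\overline F(X)=\inf_{\nu\in\mathbb{H}^p_X}\int F\dd\nu$ of \cite[Proposition 6.5]{P}.
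\end{remark}

\end{document}
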